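\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}
\renewcommand{\thesatz}{\Alph{satz}}
\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newenvironment{para}[1]{\par\medskip\noindent\refstepcounter{lemma}%
\textbf{\thelemma\ #1}\ \ignorespaces}{\par\medskip}

\newcommand{\CC}{\mathscr{C}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Quo}{\mathrm{Quo}}

\title{Coherence for pseudo-idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
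\maketitle

\begin{abstract}
\noindent
Joyal and Kock proved that a cancellable pseudo-idempotent $\alpha:I\ot I\to I$ in a strict semi-monoidal $2$-category is automatically coherent and essentially unique. We drop the cancellability hypothesis, and allow weak associativity and any dimension. Theorem~\ref{thmA}: unless $\alpha$ generates a copy of Thompson's group $F$, the space of pseudo-idempotents on $I$ is the free loop space of the space $P$ of fully coherent ones; more generally, for $n$ even, those which are coherent up to arity $n$ form the space $\Map(S^{n-1},P)$. Theorem~\ref{thmB}: automatic coherence and essential uniqueness imply each other, and they hold exactly when tensoring with $I$ from the left and from the right have the same effect on the automorphisms of $I$ in every dimension. Finally (Theorem~\ref{thmC}) we recover the theory of weak units, and determine which non-invertible morphisms between units are coherent.
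\end{abstract}

\section*{Introduction}

An algebraic structure in a higher category normally comes with an infinite list of coherence data. Weak units are a striking exception. Following an idea of Saavedra~\cite{Saa} (see also \cite{Kock}), Joyal and Kock~\cite{JK} define a unit in a strict $2$-category with strictly associative tensor product to be a \emph{pseudo-idempotent}, that is, an object $I$ with an equivalence $\alpha:II\to I$, which is moreover \emph{cancellable}: the functors $I\ot-$ and $-\ot I$ are fully faithful. They prove that $\alpha$ then has a canonical associator satisfying the pentagon equation, that equivalences of units respect it, that the space of units is empty or contractible, and that these units agree with the tricategorical ones. Cancellability is used throughout their proofs.

In this paper we find the necessary and sufficient condition for such a coherence theorem, and describe what takes its place when the condition fails. The setting is an arbitrary semi-monoidal $(\infty,d)$-category.

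\bigskip

Let $P_n(I)$ be the space of pseudo-idempotents, on objects equivalent to $I$, equipped with coherence data up to arity $n$. Thus $P_2(I)$ records only $\alpha$, while $P_4(I)$ also records an associator and a filler for the pentagon. Call $I$ \emph{tame} if $P_3(I)$ is non-empty. This fails only when $\alpha$ generates a copy of Thompson's group $F$ in $\pi_0\Aut(I)$. Our Theorem~\ref{thmA} says that for tame $I$ there are natural equivalences
\[
P_n(I)\ \simeq\ \Map\bigl(S^{n-1},P_\infty(I)\bigr)\qquad(n=2,4,6,\dots),
\]
and it computes the homotopy groups of $P_\infty(I)$. So a tame pseudo-idempotent is the same thing as a loop of coherent idempotents, and making it coherent amounts to contracting the loop.

Call $I$ \emph{balanced} if $I\ot f\simeq f\ot I$ for every automorphism $f$ of $I$, and likewise for the higher automorphisms. Theorem~\ref{thmB} says that each of the two main conclusions of Joyal and Kock, namely that every $\alpha$ is coherent in an essentially unique way and that $P_2(I)$ is contractible, is equivalent to $I$ being balanced. No tameness is assumed here. In fact $P_2(I)$ is $m$-connected if and only if $I$ is balanced up to dimension $m+1$. This holds for all $m\geq1$, and the Calkin algebra shows that it fails for $m=0$.

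Cancellable objects are balanced, so the results on units follow in all dimensions. We also extend the theorem on morphisms of units to non-invertible arrows, where tameness turns out to be the exact condition. This is Theorem~\ref{thmC}.

\bigskip

Section~\ref{sec:one} treats ordinary categories; all the non-abelian group theory we need is there. Section~\ref{sec:main} contains the definitions in higher dimensions and the statements of the theorems. In Section~\ref{sec:split} we compute $P_\infty(I)$ by splitting idempotents. Sections~\ref{sec:spheres}, \ref{sec:contr} and~\ref{sec:units} prove the three theorems in turn.

\bigskip

For units themselves much is known in higher dimensions. Lurie \cite[\S5.4.3]{HA} proved that a unit up to homotopy extends uniquely to a coherent unit. Related results are due to Harpaz~\cite{Har}, Muro~\cite{Muro}, Haugseng~\cite{Hau} and Oldervoll~\cite{Old}, and Kraus~\cite{Kraus} proved in type theory that idempotent equivalences in a semicategory are essentially unique. Part~(a) of Theorem~\ref{thmC} is in substance contained in this work, all of which concerns the cancellable case.

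Without cancellability, the closest results come from the theory of homotopy idempotents. Thompson's group appears there as the obstruction to splitting, in work of Freyd and Heller~\cite{FH} and of Dydak (see \cite{Dyd}). Its relation with pseudo-idempotent objects was studied by Fiore and Leinster~\cite{FL} and by Hines~\cite{Hines}. Lurie identified coherent idempotents with retracts \cite[\S4.4.5]{HTT}, and proved that coherence data up to arity $n\geq3$ can be continued indefinitely after changing the last datum \cite[\S8.5.8]{Ker}. Shulman~\cite{Shu} showed, for endomorphisms of a type, that $P_\infty$ is a retract of $P_3$, in general a proper one. We use Lurie's two results as input. What we add is the homotopy type of the finite stages $P_n(I)$ for tame $I$, and the exact criterion of Theorem~\ref{thmB}. For $I$ not tame we show that $P_2(I)$ is never $1$-connected, but we do not determine its homotopy type.

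\section{Pseudo-idempotents in semi-monoidal categories}\label{sec:one}

In this section we work in an ordinary category with a strictly associative tensor product. No unit is assumed. Tensor products of objects are written by juxtaposition, and arrows are composed from right to left.

\begin{para}{The defect.}\label{defect}
A \emph{pseudo-idempotent} is a pair $(I,\alpha)$ with $\alpha:II\to I$ invertible. An \emph{isomorphism} $(I,\alpha)\to(J,\beta)$ is an invertible $h:I\to J$ with $h\alpha=\beta(h\ot h)$. The group $G=\Aut(I)$ has two endomorphisms
\[
L(g)=\alpha(1\ot g)\alpha^{-1},\qquad R(g)=\alpha(g\ot1)\alpha^{-1},
\]
whose images commute with each other. The \emph{defect} of $\alpha$ is the element $a\in G$ given by
\[
\alpha(\alpha\ot1)=a\,\alpha(1\ot\alpha).
\]
So $\alpha$ is associative if and only if $a=1$. An isomorphism of pseudo-idempotents conjugates one defect to the other. Transporting $g\ot1\ot1$, $1\ot g\ot1$ and $1\ot1\ot g$ along the two arrows $III\to I$ gives
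\begin{equation}\label{conj}
R^2(g)=aR(g)a^{-1},\qquad RL(g)=a\,LR(g)\,a^{-1},\qquad L(g)=aL^2(g)a^{-1}.
\end{equation}
Comparing the five arrows $IIII\to I$ built from $\alpha$ gives
\begin{equation}\label{pent}
a^2=R(a)\,a\,L(a).
\end{equation}
The other pseudo-idempotent structures on $I$ are the $k\alpha$ with $k\in G$. The defect of $k\alpha$ is
\begin{equation}\label{twist}
k\,R(k)\,a\,L(k)^{-1}k^{-1},
\end{equation}
and $g\in G$ is an isomorphism $(I,k\alpha)\to(I,k'\alpha)$ if and only if
\begin{equation}\label{action}
k'=g\,k\,\bigl(R(g)L(g)\bigr)^{-1}.
\end{equation}
\end{para}

When $\alpha$ is associative, \eqref{conj} says that $L$ and $R$ are commuting idempotents. We then have the following version of the Peirce decomposition.

\begin{lemma}\label{peirce}
Let $L$ and $R$ be commuting idempotent endomorphisms of a group $G$, whose images commute with each other. Put
\[
B=\{g\mid L(g)=R(g)\},\qquad E=(\im R\cap\ker L)\times(\im L\cap\ker R)\ \subset\ G .
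\]
\begin{enumerate}
\item[\rm(i)] The map $\varepsilon(g)=\bigl(R(g)\,LR(g)^{-1}\bigr)\bigl(L(g)\,LR(g)^{-1}\bigr)$ is a homomorphism retracting $G$ onto $E$, with kernel $B$. Hence $G=B\rtimes E$.
\item[\rm(ii)] The action \eqref{action} of $B$ on the set $G$ is free, and each orbit meets $E$ exactly once.
\item[\rm(iii)] $E$ is trivial if and only if $L=R$, if and only if $\ker L=\ker R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two factors of $E$ commute and intersect trivially, so $E$ is a subgroup. The image of $LR$ lies in both $\im L$ and $\im R$, and therefore commutes with both. So the two factors of $\varepsilon$ are homomorphisms to the two factors of $E$, and $\varepsilon$ is the identity on $E$. Its kernel is given by $R(g)=LR(g)=L(g)$, which is equivalent to $L(g)=R(g)$. This proves~(i).

For $g\in B$ the element $L(g)=LR(g)$ lies in $B$ and commutes with $E$. So $g$ sends $\gamma\in E$ to $gL(g)^{-2}\gamma$. The map $g\mapsto gL(g)^{-2}$ is an involution of the set $B$. By (i), the action map $B\times E\to G$ is therefore bijective, which is~(ii).

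By (i), $E$ is trivial if and only if $B=G$. Finally, if the kernels agree then $E$ is trivial, since the image and kernel of an idempotent intersect trivially.
\end{proof}

\begin{para}{Tame and wild objects.}
An object $I$ is \emph{idempotent} if $II\cong I$. An idempotent object is \emph{tame} if some isomorphism $II\to I$ is associative, and \emph{wild} otherwise.

Thompson's group is $F=\langle x_0,x_1,\ldots\mid x_i^{-1}x_jx_i=x_{j+1}\ (i<j)\rangle$. No two of the $x_i$ commute, and every proper quotient of $F$ is abelian~\cite{CFP}. By the last equation in \eqref{conj}, a pseudo-idempotent defines a homomorphism
\[
\rho_\alpha:F\longrightarrow\Aut(I),\qquad x_j\longmapsto L^j(a).
\]
The next result is a monoidal form of the criterion of Freyd and Heller~\cite{FH}.
\end{para}

\begin{prop}\label{tame}
Let $(I,\alpha)$ be a pseudo-idempotent. Then $I$ is tame if and only if $\rho_\alpha$ is not injective. In particular, $I$ is tame if $L(a)\in\im R$.
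\end{prop}

\begin{proof}
Suppose that $\rho_\alpha$ is not injective. Then $a$ commutes with $t=L(a)$, and by \eqref{pent} the element $s=R(a)$ equals $at^{-1}$. Now \eqref{conj} gives $L(t)=t$ and $R(s)=s$. Applying $L$ and $R$ to $a=st$ we get $L(s)=1$ and $R(t)=1$. For $k=s^{-1}t$ we thus have $R(k)\,a\,L(k)^{-1}=s^{-1}(st)t^{-1}=1$, so $k\alpha$ is associative by \eqref{twist}.

Conversely, let $\alpha_0$ be associative, with endomorphisms $L_0$ and $R_0$. By Lemma~\ref{peirce}(ii) we may assume, up to isomorphism, that $\alpha=\gamma_1\gamma_2\alpha_0$ with $\gamma_1\in\im R_0\cap\ker L_0$ and $\gamma_2\in\im L_0\cap\ker R_0$. Then $a=\gamma_1\gamma_2^{-1}$ by \eqref{twist}. Since $L$ is $L_0$ followed by conjugation by $\gamma_1\gamma_2$, we get $L(a)=\gamma_2^{-1}$. These two elements commute, so $\rho_\alpha$ is not injective.

Finally, if $L(a)\in\im R$ then $L(a)$ commutes with $L^2(a)$, so $\rho_\alpha$ is not injective.
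\end{proof}

The following proposition is what allows Theorem~\ref{thmB} to do without a tameness hypothesis.

\begin{prop}\label{rigid}
Let $I$ be an idempotent object. Suppose that between any two pseudo-idempotents on objects isomorphic to $I$ there is exactly one isomorphism. Then $I$ is tame.
\end{prop}

\begin{proof}
Choose $\alpha:II\to I$, with defect $a$, and an isomorphism $\mu:IIII\to I$. Put $J=III$ and
\[
\beta=a\ot\mu\ot a^{-1}:\ JJ=I(IIII)I\longrightarrow J .
\]
Then
\begin{align*}
\beta(\beta\ot1_J)&=a^2\ot\mu(\mu\ot a^{-1}\ot1\ot1)\ot a^{-1},\\
\beta(1_J\ot\beta)&=a\ot\mu(1\ot1\ot a\ot\mu)\ot a^{-2}.
\end{align*}
So the defect of $\beta$ is $a\ot b\ot a$ for some $b\in\Aut(I)$. By hypothesis there is an isomorphism $h:(I,\alpha)\to(J,\beta)$, and hence $hah^{-1}=a\ot b\ot a$.

Now $\theta=1\ot h^{-1}:IIII\to II$ makes $II$ a pseudo-idempotent, and
\[
(b\ot a)\,\theta=b\ot ah^{-1}=b\ot h^{-1}(a\ot b\ot a)=\theta\,\bigl((b\ot a)\ot(b\ot a)\bigr).
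\]
Thus $b\ot a$ is an automorphism of $(II,\theta)$, so by hypothesis it is the identity. This says that $R(b)L(a)=1$, and Proposition~\ref{tame} applies.
\end{proof}

\begin{example}\label{calkin}
It is not enough that the isomorphisms exist. Let $\QQ$ be the Calkin algebra. Consider the groupoid whose objects are the positive integers and whose arrows are the unitary rectangular matrices over $\QQ$, with block sum as tensor product. A pseudo-idempotent structure on $I=1$ is a unitary row $(s_1,s_2)$, that is, a unital embedding of the Cuntz algebra $\mathcal O_2$ in $\QQ$. Two of them are isomorphic exactly when the embeddings are conjugate by a unitary of $\QQ$. This is always the case: it is the statement that the weak extension group of $\mathcal O_2$ vanishes \cite{PP,PS}. On the other hand, associativity would give $s_1^2=s_1$, hence $s_1=1$ and $s_2=0$, which is impossible. So $I$ is wild.
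\end{example}

\section{Pseudo-idempotents in higher categories: definitions and main results}\label{sec:main}

\begin{para}{Semi-monoidal higher categories.}
Let $0\leq d<\infty$. A \emph{semi-monoidal $(\infty,d)$-category} $\CC$ is a non-unital associative algebra in the cartesian monoidal $\infty$-category of $(\infty,d)$-categories. The semi-monoidal $2$-categories of \cite{JK} are examples. Discarding all non-invertible cells of $\CC$ leaves its \emph{core} $X$, a semi-monoidal space. Until Section~\ref{sec:units} only the core matters. By rectification \cite{BV} we may take $X$ to be a topological semigroup. Its fundamental groupoid is then a category as in Section~\ref{sec:one}, and the words \emph{idempotent}, \emph{associative}, \emph{tame} and \emph{wild} refer to this groupoid. Spaces are considered up to weak equivalence, and fibres are homotopy fibres.
\end{para}

\begin{para}{Coherent idempotents.}\label{coh}
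For $1\leq n\leq\infty$, an \emph{$n$-coherent idempotent} is an $A_n$-map~\cite{Sta} from the one-point semigroup to $X$. Explicitly, it consists of maps $\sigma_k:[0,1]^{k-1}\to X$, for the integers $1\leq k\leq n$, such that
\begin{equation}\label{cubes}
\sigma_k(t_1,\dots,t_{k-1})=
\begin{cases}
\sigma_{k-1}(t_1,\dots,\widehat{t_i},\dots,t_{k-1})&\text{if }t_i=0,\\
\sigma_i(t_1,\dots,t_{i-1})\,\sigma_{k-i}(t_{i+1},\dots,t_{k-1})&\text{if }t_i=1.
\end{cases}
\end{equation}
So $\sigma_1$ is an object $I$, and $\sigma_2$ read backwards is an equivalence $\alpha:II\to I$. A $2$-coherent idempotent is called a \emph{pseudo-idempotent}. The square $\sigma_3$ is an associator for $\alpha$, and $\sigma_4$ fills the cube which in \cite{JK} expresses the pentagon equation. For $n=\infty$ we just say \emph{coherent}. The cubes generate the standard cofibrant resolution of the one-point semigroup \cite{BV}. Hence a coherent idempotent is a map of non-unital algebras $*\to X$, or equivalently a non-unital algebra in $\CC$ with invertible multiplication.

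Write $X_I$ for the component of $I$ in $X$, and $P_n(I)$ for the space of $n$-coherent idempotents with $\sigma_1\in X_I$. The forgetful maps $P_{n+1}(I)\to P_n(I)$ are fibrations, with limit $P_\infty(I)$. We write $u:P_\infty(I)\to X_I$ for the map given by $\sigma_1$. Note that $I$ is tame if and only if $P_3(I)$ is non-empty.
\end{para}

\begin{para}{Balanced objects.}
Let $I$ be idempotent, and put $G_j=\pi_j(X,I)$ for $j\geq1$. We call $I$ \emph{$m$-balanced} if the maps $Y\mapsto IY$ and $Y\mapsto YI$ induce the same homomorphism $G_j\to\pi_j(X,II)$ for $1\leq j\leq m$, and \emph{balanced} if this holds for all $m$. In a $2$-category, being balanced means that $I\ot f\cong f\ot I$ for all self-equivalences $f$ of $I$, and that $I\ot T=T\ot I$ for all invertible $T:\id_I\Rightarrow\id_I$.

A choice of $\alpha$ turns the two homomorphisms into endomorphisms $L$ and $R$ of $G_j$. If $\alpha$ is associative they are commuting idempotents, by the argument which gave \eqref{conj}. Lemma~\ref{peirce} then gives a decomposition $G_j=B_j\rtimes E_j$, and $I$ is $m$-balanced if and only if $E_1,\dots,E_m$ are trivial.
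\end{para}

\begin{para}{Twisting by a sphere.}\label{pinch}
For $n\geq2$ attach a sphere to the cube at the origin, and fix a pinch map $[0,1]^{n-1}\to[0,1]^{n-1}\vee S^{n-1}$ which is the identity on the boundary and has degree one on the sphere. Given $\sigma:[0,1]^{n-1}\to X$ and $\gamma\in\Omega^{n-1}(X,\sigma(0))$, let $\sigma\#\gamma$ be the pinch map followed by $\sigma\vee\gamma$. Then $\gamma\mapsto\sigma\#\gamma$ is an equivalence from $\Omega^{n-1}X$ to the space of cubes with the same boundary as $\sigma$. For $\gamma$ constant, $\sigma\#\gamma$ is naturally homotopic to $\sigma$ relative to the boundary. For $n=2$ we orient the circle so that the operation replaces $\alpha$ by $\gamma\alpha$. Define
\[
\Phi_n:\Map\bigl(S^{n-1},P_\infty(I)\bigr)\longrightarrow P_n(I),\qquad
s\longmapsto\bigl(\sigma_1,\dots,\sigma_{n-1},\,\sigma_n\#(u\circ s)\bigr),
\]
where $(\sigma_k)$ is the value of $s$ at the base point of the sphere. On constant maps, $\Phi_n$ is homotopic to the forgetful map.
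\end{para}

We can now state the main results.

\begin{satz}[Coherence]\label{thmA}
Let $I$ be a tame idempotent object. Then $P_\infty(I)$ is connected, and at any base point $u$ maps $\pi_jP_\infty(I)$ isomorphically onto the corresponding group $E_j$, for all $j\geq1$. For every even $n\geq2$, the map
\[
\Phi_n:\Map\bigl(S^{n-1},P_\infty(I)\bigr)\longrightarrow P_n(I)
\]
is an equivalence.
\end{satz}

In other words, for $n$ even an $n$-coherent idempotent is an $(n-1)$-sphere of coherent idempotents, and its coherent extensions are the fillings of this sphere by a disc. The space of extensions is therefore empty or equivalent to $\Omega^nP_\infty(I)$. For wild $I$ both sides are empty when $n\geq4$, and only the left-hand side is empty when $n=2$. The odd stages are described in~\ref{stages}.

\begin{satz}[Contractibility]\label{thmB}
For an idempotent object $I$ the following are equivalent.
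\begin{enumerate}
\item[\rm(i)] $I$ is balanced.
\item[\rm(ii)] The space $P_2(I)$ of pseudo-idempotents is contractible.
\item[\rm(iii)] For every equivalence $\alpha:II\to I$, the space of coherent extensions is contractible.
\item[\rm(iv)] For every equivalence $\alpha:II\to I$, the space of associators equipped with a filler for the pentagon is contractible.
\end{enumerate}
When they hold, $P_n(I)$ is contractible for all even $n$ and for $n=\infty$. Moreover, for every $m\geq1$ the space $P_2(I)$ is $m$-connected if and only if $I$ is $(m+1)$-balanced. This last statement is false for $m=0$.
\end{satz}

As in \cite{JK}, a \emph{unit} is a pseudo-idempotent $(I,\alpha)$ such that the functors $I\ot-$ and $-\ot I$ on $\CC$ are fully faithful. A \emph{morphism of pseudo-idempotents} $(I,\alpha)\to(J,\beta)$ is an arrow $f:I\to J$, not necessarily invertible, with an invertible $2$-cell $U:f\alpha\simeq\beta(f\ot f)$. It makes $f$ an idempotent object for the product $f*g=\beta(f\ot g)\alpha^{-1}$ on the space of arrows $I\to J$.

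\begin{satz}[Units]\label{thmC}
Let $\CC$ be a semi-monoidal $(\infty,d)$-category.
\begin{enumerate}
\item[\rm(a)] Every unit is balanced, and so has a contractible space of coherent extensions. The space of units, and the space of extensions of $\CC$ to a monoidal $(\infty,d)$-category, are both empty or both contractible.
\item[\rm(b)] A morphism of pseudo-idempotents $(f,U)$ between two units extends to a map of non-unital algebras if and only if $f$ is tame for the product $*$. In that case the space of extensions is contractible. If $f$ is an equivalence, it is tame.
\end{enumerate}
\end{satz}

\section{Splittings, and the space of coherent idempotents}\label{sec:split}

Throughout this section and the next, $I$ is tame and $P=P_\infty(I)$.

\begin{para}{Idempotents and retracts.}\label{retracts}
Adjoin a unit to $X$, regard the resulting monoid as an $\infty$-category with one object $x$, and embed it in its $\infty$-category $\KK$ of presheaves. Then $X$ is a union of components of $\Map_\KK(x,x)$, and its product is composition. An $n$-coherent idempotent is a diagram with vertex $x$, indexed by the $n$-skeleton of the nerve of the monoid $\{1,e\}$ with $e^2=e$. So a coherent idempotent is an idempotent on $x$ in the sense of Lurie. We use two of his theorems.
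\begin{enumerate}
\item[(1)] \cite[\S4.4.5]{HTT} The space of idempotents on $x$ is equivalent to the space of \emph{retracts} of $x$, consisting of an object $y$ of $\KK$, arrows $i:y\to x$ and $r:x\to y$, and a homotopy $ri\simeq\id_y$. The idempotent attached to a retract has $\sigma_1=ir$, and $\alpha:irir\simeq ir$ is induced by the homotopy.
\item[(2)] \cite[\S8.5.8]{Ker} If $n\geq3$, then for every $n$-coherent idempotent there is a coherent idempotent with the same $\sigma_1,\dots,\sigma_{n-1}$.
\end{enumerate}
By (2) with $n=3$, the space $P$ is non-empty. Fix any point $e_0\in P$. Replacing $I$ by an equivalent object, we may call its underlying pseudo-idempotent $(I,\alpha)$. We form $L$, $R$, $B_j$ and $E_j$ using this $\alpha$.
\end{para}

\begin{prop}\label{Pinf}
The space $P$ is connected, and $u$ maps $\pi_j(P,e_0)$ isomorphically onto $E_j$. There is a map $\omega:X_I\to P$ with $\omega u\simeq\id$, whose kernel on $G_j$ is $B_j$ for all $j\geq1$.
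\end{prop}

\begin{proof}
Let $\Sub$ be the core of $\KK_{/x}$, and $\Quo$ the core of $\KK_{x/}$. The pairs $(i:y\to x,\ r:x\to z)$ with $ri$ invertible form a union of components of $\Sub\times\Quo$. Using $ri$ to identify $z$ with $y$, we see that this union is equivalent to the space of retracts. So $P$ is a union of components of $\Sub\times\Quo$, and
\begin{equation}\label{u}
u(i,r)=i\,(ri)^{-1}r .
\end{equation}
If two retracts $(y,i,r)$ and $(y',i',r')$ satisfy $ir\simeq i'r'$, then $r'i:y\to y'$ is an equivalence with $i'(r'i)\simeq i$ and $(r'i)r\simeq r'$. Hence they lie in the same component of $\Sub\times\Quo$. So $P$ is connected.

Let $(y,i,r)$ be the retract corresponding to $e_0$, so that $I=ir$. In what follows, base points are identified by means of the homotopy $ri\simeq\id_y$. Put
\[
K_j=\pi_j(\Map(y,y),\id),\qquad S_j=\pi_j(\Map(y,x),i).
\]
There is a fibre sequence $\Aut(y)\to\Map(y,x)\to\Sub$ over the point $i$. The first map is composition with $i$. It is injective on $\pi_0$ and on all homotopy groups, as one sees by composing with $r$. Hence $\pi_j(\Sub,i)=S_j/iK_j$ for $j\geq1$.

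On $G_j$ we have $R(g)=gir$ and $L(g)=irg$. So $s\mapsto sr$ is an isomorphism from $S_j$ to $\im R$, with inverse $g\mapsto gi$. It takes $iK_j$ to $\im LR$, and it takes the subgroup $\{s\mid rs=1\}$ to the complement $\im R\cap\ker L$. Thus
\[
\pi_j(\Sub,i)\ \cong\ \{s\in S_j\mid rs=1\}\ \cong\ \im R\cap\ker L .
\]
Dually $\pi_j(\Quo,r)\cong\im L\cap\ker R$. Together these give $\pi_j(P,e_0)\cong E_j$. If $rs=1$, then by \eqref{u} the map $u$ sends the class of $s$ to $sr$, and dually on the other factor. So under this isomorphism $u$ induces the inclusion $E_j\subset G_j$.

Finally consider $\omega_0:X_I\to\Sub\times\Quo$, $Y\mapsto(Yi,rY)$. It takes $I$ to $(i,r)$, so it lands in $P$. By the description above, it induces the retraction $\varepsilon:G_j\to E_j$ of Lemma~\ref{peirce}, whose kernel is $B_j$. Hence $\omega_0u$ is an equivalence, and we put $\omega=(\omega_0u)^{-1}\omega_0$.
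\end{proof}

\section{Spheres of coherent idempotents (Theorem~\ref{thmA})}\label{sec:spheres}

We prove Theorem~\ref{thmA} by induction on $n$, passing through the odd stages as well. The even stages are governed by the groups $E_j$, and the odd stages by their complements $B_j$.

\begin{para}{A model for each stage.}\label{stages}
Fix $\omega$ as in Proposition~\ref{Pinf}, and a homotopy $\omega u\simeq\id$. For $e\in P$ let $Z_e$ be the fibre of $\omega$ over $e$. It is pointed by $u(e)$ and this homotopy. Put
\[
Z^n_e=\begin{cases}(P,e)&\text{for $n$ even},\\ Z_e&\text{for $n$ odd}.\end{cases}
\]
In both cases there is a pointed map $Z^n_e\to(X,u(e))$. For $n\geq2$ let $T_n\to P$ be the fibration with fibre $\Omega^{n-1}Z^n_e$ over $e$. Define
\[
\Phi_n:T_n\longrightarrow P_n(I),\qquad(e,\gamma)\longmapsto(\sigma_1,\dots,\sigma_{n-1},\,\sigma_n\#\gamma),
\]
where $e=(\sigma_k)$, and $\gamma$ also denotes its image in $\Omega^{n-1}X$. For $n$ even we have $T_n=\Map(S^{n-1},P)$, and $\Phi_n$ is the map of~\ref{pinch}. We shall show that $\Phi_n$ is an equivalence for all $n\geq2$.

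We drop the subscript $e$ when $e=e_0$. By Proposition~\ref{Pinf}, the space $Z^n$ is connected and $\pi_jZ^n\to G_j$ is injective. Its image is $E_j$ for $n$ even and $B_j$ for $n$ odd. In particular
\begin{equation}\label{compl}
G_j=\pi_jZ^n\oplus\pi_jZ^{n+1}\qquad(j\geq2).
\end{equation}
\end{para}

\begin{lemma}\label{base}
The map $\Phi_2$ is an equivalence.
\end{lemma}

\begin{proof}
Map $P_2(I)$ to $P$ by applying $\omega$ to the underlying object. The homotopy $\omega u\simeq\id$ makes $\Phi_2$ a map over $P$. Since $P$ is connected, it is enough to compare the fibres over $e_0$. The fibre of $P_2(I)$ is the space $V$ of pairs $(z,\beta)$, where $z$ is a point of $Z=Z_{e_0}$ and $\beta$ is a path from $zz$ to $z$ in $X$. The map on fibres is
\[
\Omega P\longrightarrow V,\qquad\gamma\longmapsto(I,\gamma\alpha).
\]
Consider the fibration $V\to Z$. Its fibre is the space $\Pi$ of paths from $II$ to $I$.

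We have $\pi_0\Pi=G_1\alpha$, and $\pi_1Z=B_1$ acts on this set by \eqref{action}. By Lemma~\ref{peirce}(ii) the action is free, and $E_1\alpha$ is a set of representatives for the orbits. Hence $\pi_0\Omega P\to\pi_0V$ is bijective, and $\pi_1V\to\pi_1Z$ is trivial at every base point.

Now take the base point $\gamma\alpha$, with $\gamma\in E_1$. For $j\geq2$ identify $\pi_{j-1}\Pi$ with $G_j$, by attaching spheres at the end point $I$ of the path. Up to sign, the connecting homomorphism $\pi_jZ\to\pi_{j-1}\Pi$ is the difference of the contributions of the two end points:
\[
B_j\longrightarrow G_j,\qquad g\longmapsto g-\gamma\cdot\bigl(L(g)+R(g)\bigr).
\]
The subgroup $R(G_1)$ acts trivially on $L(G_j)$, and $L(G_1)$ acts trivially on $R(G_j)$, because they come from different factors of $X\times X$. Since $\gamma=R(\gamma)L(\gamma)$ and $L(g)=R(g)$, the element $\gamma$ fixes $L(g)$. So the connecting homomorphism is $\pm(1-2L)$, which is an involution of $B_j$.

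The long exact sequence now gives $\pi_{j-1}V=G_j/B_j$ for all $j\geq2$. The group $\pi_{j-1}(\Omega P,\gamma)=E_j$ maps isomorphically onto this quotient.
\end{proof}

\begin{lemma}\label{step}
Let $n\geq2$. If $\Phi_n$ is an equivalence, then so is $\Phi_{n+1}$.
\end{lemma}

\begin{proof}
By hypothesis, $P_{n+1}(I)$ is equivalent to the homotopy pullback $W$ of $T_n$ and $P_{n+1}(I)$ over $P_n(I)$. Taking the constant sphere in $T_n$ lifts $\Phi_{n+1}$ to a map $T_{n+1}\to W$ over $P$. Again it is enough to compare the fibres over $e_0=(\sigma_k)$.

For $\gamma\in\Omega^{n-1}Z^n$, the $n$-coherent idempotent $(\sigma_1,\dots,\sigma_{n-1},\sigma_n\#\gamma)$ prescribes through \eqref{cubes} a map from the boundary of $[0,1]^n$ to $X$. This map takes the origin to $I$, so we obtain
\[
\partial:\Omega^{n-1}Z^n\longrightarrow\Omega^{n-1}X .
\]
The fibre $V$ of $W$ over $e_0$ consists of a $\gamma$ together with a filler of $\partial\gamma$. So $V$ is the fibre of $\partial$. The filler $\sigma_{n+1}$ makes $\partial$ a pointed map, and the map we must study is the composite
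\begin{equation}\label{orbit}
\Omega^nZ^{n+1}\longrightarrow\Omega^nX\longrightarrow V,
\end{equation}
whose second arrow is the connecting map of the fibre sequence.

We compute $\partial$ on homotopy groups. The cube $\sigma_n$ occurs on the $n$ facets $t_i=0$, with orientation sign $(-1)^i$. It occurs as $I\sigma_n$ on the facet $t_1=1$, with sign $+1$, and as $\sigma_nI$ on the facet $t_n=1$, with sign $(-1)^{n+1}$. It does not occur on the other facets. The corners of the last two facets are joined to the origin by edges mapping to $\alpha$. Hence, naturally in $\gamma$, the sphere $\partial\gamma$ is a product of $n+2$ loops: $n$ copies of $\gamma$, and the transports along $\alpha$ of $I\gamma$ and $\gamma I$, each with its sign. So for $j\geq\max(2,n-1)$ the induced map $\pi_jZ^n\to G_j$ is, up to a global sign, the restriction of
\[
L+\sum_{i=1}^n(-1)^i+(-1)^{n+1}R\ =\ \begin{cases}L-R&\text{for $n$ even},\\ L+R-1&\text{for $n$ odd}.\end{cases}
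\]
On the two factors of $E_j$, the map $L-R$ is $-1$ and $+1$ respectively. On $B_j$, the map $L+R-1$ is the involution $2L-1$. In both cases $\partial$ is injective on $\pi_jZ^n$, with image the subgroup $\pi_jZ^n\subset G_j$.

There remains the case $n=2$, $j=1$. For $\gamma\in E_1$, the loop $\partial\gamma$ is null if and only if $\gamma\alpha$ is associative. By \eqref{twist} this means $R(\gamma)=L(\gamma)$, and so $\gamma=1$.

Thus for every $n$ the space $V$ lies over the base component of $\Omega^{n-1}Z^n$, and the long exact sequence gives
\[
\pi_kV=G_{n+k}\big/\pi_{n+k}Z^n\qquad(k\geq0).
\]
By \eqref{compl}, the map \eqref{orbit} is bijective on components, and on homotopy groups at the base point. It is equivariant for the action of the group $\Omega^nZ^{n+1}$, so it is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The statements about $P_\infty(I)$ are in Proposition~\ref{Pinf}, since $e_0$ was arbitrary. The statement about $\Phi_n$ follows by induction from Lemmas~\ref{base} and~\ref{step}.
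\end{proof}

\begin{para}{The $2$-dimensional case.}
If $\CC$ is a $2$-category then $X$ is a $2$-type, so $P_\infty(I)\simeq P_4(I)$. Theorem~\ref{thmA} then gives the following form of \cite[Theorem~A]{JK}, for an arbitrary pseudo-idempotent. An associator satisfying the pentagon equation exists if and only if $I\ot\alpha\cong\alpha\ot I$. In that case the set of such associators is in bijection with the group $E_2$ of invertible $2$-cells $T:\id_I\Rightarrow\id_I$ such that $T=L(T)+R(T)$.
\end{para}

\section{Contractibility of the space of pseudo-idempotents (Theorem~\ref{thmB})}\label{sec:contr}

\begin{lemma}\label{suff}
A $1$-balanced idempotent object is tame. An idempotent object $I$ is balanced in each of the following cases.
\begin{enumerate}
\item[\rm(i)] The maps $Y\mapsto IY$ and $Y\mapsto YI$ are self-equivalences of $X_I$.
\item[\rm(ii)] These two self-maps of $X_I$ are freely homotopic, and $I$ is tame.
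\end{enumerate}
\end{lemma}

\begin{proof}
If $I$ is $1$-balanced, and also in case (i), we have $\im L=\im R$ in $G_1$. So $I$ is tame by Proposition~\ref{tame}. In both cases (i) and (ii) we may therefore choose $\alpha$ associative. In both cases $L$ and $R$ have the same kernel on each $G_j$, so $L=R$ by Lemma~\ref{peirce}(iii).
\end{proof}

For instance, in a braided monoidal $(\infty,d)$-category every idempotent object $I$ such that $\pi_0\Aut(I)$ contains no copy of $F$ is balanced.

\begin{proof}[Proof of Theorem~\ref{thmB}]
We begin with the statement on connectivity. Let $m\geq1$. We claim that each of the two conditions implies that $I$ is tame. If $I$ is $(m+1)$-balanced, this is Lemma~\ref{suff}. Suppose that $P_2(I)$ is $m$-connected. Every pseudo-idempotent in the fundamental groupoid of $X_I$ is represented by a point of $P_2(I)$, and the isomorphisms between two of them are exactly the images of the paths between these points. Since $P_2(I)$ is $1$-connected, there is exactly one such isomorphism. So $I$ is tame by Proposition~\ref{rigid}.

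We may thus assume that $I$ is tame, and apply Theorem~\ref{thmA} with $P=P_\infty(I)$. The evaluation map $\Map(S^1,P)\to P$ has a section, and its fibre is $\Omega P$. So $P_2(I)$ is $m$-connected if and only if $P$ is $(m+1)$-connected. This means that $E_1,\dots,E_{m+1}$ are trivial, that is, that $I$ is $(m+1)$-balanced. In Example~\ref{calkin} the space $P_2(I)$ is connected, while $I$ is wild and hence not $1$-balanced. So the statement fails for $m=0$.

Letting $m$ grow gives (i)$\Leftrightarrow$(ii). If (i) holds then $P$ is contractible, and hence so is $P_n(I)$ for every even $n$. This gives (iii) and (iv), which say that $P_\infty(I)\to P_2(I)$ and $P_4(I)\to P_2(I)$ are equivalences.

Conversely, assume (iii) or (iv). Then $P_3(I)$ is non-empty, so $I$ is tame. The forgetful map $P\to P_2(I)$ has a section up to homotopy. In case (iii) this is clear. In case (iv) it holds because the equivalence $\Map(S^3,P)\to P_4(I)\to P_2(I)$ factors through it, by the definition of $\Phi_4$. By Theorem~\ref{thmA} this forgetful map is the inclusion of constant loops $P\to\Map(S^1,P)$, which also has a retraction, namely evaluation. So evaluation is an equivalence, and $\Omega P$ is contractible. Hence all the $E_j$ are trivial, which is~(i).
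\end{proof}

\begin{example}
Cancellability on one side is not sufficient. Give any connected space $X$ the product $YY'=Y$. Tensoring from the right is the identity, while $L$ is trivial. So $P_\infty(I)\simeq X$, and every connected homotopy type occurs. For $X=K(\mathbb Z,1)$ the pseudo-idempotent structures are indexed by the integers, and only one is associative. For $X=K(\mathbb Z,2)$ there is a single one, and it has infinitely many associators satisfying the pentagon equation. Both are strict semi-monoidal $2$-categories.
\end{example}

\section{Comparison with weak units (Theorem~\ref{thmC})}\label{sec:units}

\begin{proof}[Proof of Theorem~\ref{thmC}\textup{(a)}]
Let $(I,\alpha)$ be a unit. The functor $I\ot-$ is equivalent to its own square. It is fully faithful, hence a monomorphism of $(\infty,d)$-categories, and so it is equivalent to the identity. The same holds for $-\ot I$. Thus $I$ is a \emph{quasi-unit}: tensoring with it on either side is equivalent to the identity. Conversely, a quasi-unit is idempotent, and any equivalence $II\to I$ makes it a unit.

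By Lemma~\ref{suff}(i), $I$ is balanced. Two quasi-units satisfy $I\simeq IJ\simeq J$, so the space of all units is $P_2(I)$. By Theorem~\ref{thmB} it is contractible, and so is the space of coherent extensions of each unit. Finally, by Lurie's theorem \cite[\S5.4.3]{HA}, the space of unital extensions of a non-unital algebra is contractible if there is a quasi-unit, and empty otherwise.
\end{proof}

\begin{para}{The space of arrows.}\label{arrows}
As in \cite{JK}, we treat morphisms as objects of an arrow category. The space of arrows of $\CC$ is semi-monoidal, and source and target give a semi-monoidal map from it to $X\times X$. Two coherent idempotents, extending $(I,\alpha)$ and $(J,\beta)$, give a semi-monoidal map $*\to X\times X$. The fibre is the space $H$ of arrows $I\to J$, which is therefore semi-monoidal, with the product $*$. The formation of $n$-coherent idempotents commutes with homotopy pullbacks. So the pseudo-idempotents in $H$ are the morphisms of pseudo-idempotents, and the coherent idempotents in $H$ are the maps of non-unital algebras.
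\end{para}

\begin{proof}[Proof of Theorem~\ref{thmC}\textup{(b)}]
By part (a) we may assume that the two units, with their coherent structures, are the same. The maps $g\mapsto g*\id$ and $g\mapsto\id*g$ are self-equivalences of $H$, by cancellability. They are idempotent up to homotopy, since $\id*\id\simeq\id$. Hence they are homotopic to the identity. The interchange law
\[
f*g\ \simeq\ (f*\id)\circ(\id*g)\ \simeq\ (\id*g)\circ(f*\id)
\]
now gives $f*g\simeq f\circ g\simeq g\circ f\simeq g*f$, naturally in $f$ and $g$.

If $f$ is wild in $H$, then $(f,U)$ has no coherent extension. If $f$ is tame, it is balanced by Lemma~\ref{suff}(ii), and the space of extensions is contractible by Theorem~\ref{thmB}. If $f$ is an equivalence, then $f*-$ and $-*f$ are equivalences, so $f$ is balanced and tame by Lemma~\ref{suff}.
\end{proof}

\begin{example}
Wild morphisms of units do occur. Consider the monoidal bicategory with one object, whose arrows are countable sets and whose $2$-cells are bijections, with disjoint union as both composition and tensor product. A bijection $U:\mathbb N\sqcup\mathbb N\to\mathbb N$ makes $\mathbb N$ a morphism of pseudo-idempotents from the unit to itself. No such bijection is associative, because $U(U\sqcup1)$ and $U(1\sqcup U)$ have different images on the first summand. So the invertibility hypothesis in \cite[Theorem~B]{JK} can be weakened to tameness, but in this generality it cannot be omitted.
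\end{example}

\end{document}
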